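\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quoted}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Genus}{Genus}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Dbl}{Dbl}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}
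\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Exhaustive Gromov compactness from area bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudoholomorphic, compactness, genus bound}

\begin{abstract}
The exhaustive Gromov compactness theorem of Fish and Hofer assumes bounds on area, genus and number of special points over each compact subset of the target. We show that for simple curves the area bound already controls the genus and the nodes, except along the non-compact connected components of the set where the limit has multiplicity greater than one. In general this exceptional set cannot be reduced. Along it, the genus bound can be replaced by a bound on the oscillation of a potential built from area ratios. The proof rests on a Jensen-type inequality for proper pseudoholomorphic curves in any dimension, which localizes Zhang's recent genus bound for closed curves.
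\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Gromov's paper \cite{Gr}, limits of pseudoholomorphic curves have been taken in two ways. One may regard the curves as maps. The limit then remembers the topology of the domains, but their genus must be bounded in advance. Or one may follow Taubes \cite{Tau} and regard the curves as currents. Then an area bound suffices and the argument is local in the target, but the domains are forgotten.

Fish \cite{F} made the first approach local in the target as well, and Fish and Hofer \cite{FH} extended his result to non-compact targets. Their exhaustive compactness theorem, which is a basic tool in \cite{FH2}, applies to proper curves whose area, genus, and number of marked and nodal points are bounded over each compact set. Of these hypotheses the genus bound is often the least accessible, since it does not follow from Stokes' theorem.

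It is therefore natural to ask when area controls genus. In dimension four one has the adjunction formula, and its relative version with a writhe term at the ends \cite{Hut}. In dimension six, Doan and Walpuski \cite{DW} obtained genus bounds for closed simple curves in Calabi--Yau classes under a rigidity assumption on $J$. Doan, Ionel and Walpuski \cite{DIW} showed that convergence of cycles to a closed embedded curve of multiplicity one implies convergence of maps. The strongest result is recent: Zhang \cite{Z1} proved that the genus of a closed simple curve in any compact almost Hermitian manifold is bounded by a quadratic function of its area, and he refined this in \cite{Z2}. These higher-dimensional results all concern closed curves, and Zhang's bound is false for proper ones. The embedded curves
\[
 w^2=z^k-4^{-k}
\]
have bounded area and unbounded genus in a fixed neighborhood of $0\in\C^2$. They converge there to a disk of multiplicity two.

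The purpose of this paper is to show that a non-compact multiple part in the limit is the only obstruction. For a sequence of proper curves with local area bounds, let $P$ be the closure of the set where the limiting density exceeds one. Let $P_\infty$ be the union of the non-compact connected components of $P$. For simple curves with locally boundedly many marked points, Theorem \ref{thm:main} and Proposition \ref{prop:sharp} give the following.
\begin{enumerate}
\item With no assumption on genus or nodes, a subsequence converges in the exhaustive Gromov sense on the complement of $P_\infty$. In particular, convergence as currents to a reduced curve, with arbitrary singularities, improves to Gromov convergence of a subsequence.
\item To obtain convergence everywhere, it is enough to have a bound near each point of $P_\infty$. This may be a bound on genus and nodes. It may instead be a bound on how unevenly the sheets of the curves approach one another along the boundary of a neighborhood of the point.
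\item For every divisor in $\C^2$ and every point of the corresponding set $P_\infty$, some sequence of embedded curves converges to that divisor and has genus concentrating at that point.
\end{enumerate}
Theorem \ref{thm:main} also allows constant and multiply covered components. It contains the theorem of Fish and Hofer, and when the target is closed it contains the compactness statement that follows from Zhang's bound.

The main step is the local estimate of Theorem \ref{thm:jensen}. For a holomorphic curve that is a branched cover of a disk, Jensen's formula applied to the discriminant counts branch points and double points by boundary data. An almost complex manifold has in general neither holomorphic projections nor discriminants. We replace the logarithm of the discriminant by a potential defined from area ratios, and prove that one inequality of Jensen's formula survives, up to an error depending only on the area.

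Several ingredients are due to others. The angular form of the secant on $S\times S$, the positivity of its square, and the use of its residues along the diagonal and at double points are Zhang's \cite{Z1}. What we add is the treatment of the term created by cutting off this argument. That term must be estimated uniformly while the sheets collapse onto each other, and we do this with a differential inequality for area ratios. Inequalities of this kind underlie the uniqueness of tangent cones and the decay of mass ratios; see \cite{Wh,Riv,PR,Bel}. Our use of the Gauss--Bonnet theorem with a cutoff is modeled on Ilmanen's \cite{Ilm}. Finally, once the bounds are established, the convergent subsequence is supplied by the theorem of Fish and Hofer.

\section{Preliminaries}\label{sec:prelim}

In Section \ref{sec:curves} we recall the setting and the result of \cite{FH}. Section \ref{sec:simple} separates off the components whose genus area cannot detect. Section \ref{sec:mult} introduces the set $P_\infty$ and the potential, and ends with the main theorem.

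Throughout, $(W,J,g)$ is a smooth almost Hermitian manifold without boundary, and $\cB_r(p)$ is an open metric ball. We write $\Eul$ for the Euler characteristic and $d^c\phi=-d\phi\circ j$. A sequence is called bounded if its upper limit is finite.

\subsection{Curves and their convergence}\label{sec:curves}

\begin{definition}[proper curves]
A \emph{proper curve} is a proper $J$-holomorphic map $u:(S,j)\to W$, where $S$ is a Riemann surface without boundary, possibly disconnected or non-compact. Its area form is $dA=u^*g(J\cdot,\cdot)$. A \emph{marked nodal} curve $\mathbf u=(u,S,j,W,J,\mu,D)$ also carries disjoint closed discrete sets $\mu,D\subset S$, with $D$ divided into pairs of points having the same image. It is \emph{stable} if $\Eul(S_0)<\#(S_0\cap(\mu\cup D))$ for each component $S_0$ on which $u$ is constant.
\end{definition}

The genus of a surface is the supremum of the genera of its compact subsurfaces, where the genera of components are added.

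\begin{definition}[exhaustive convergence]
A sequence $(W_k,J_k,g_k)$ \emph{properly exhausts} $(\oW,\bar J,\bar g)$ if the $W_k$ are open sets with union $\oW$, each $\cl W_k$ is a compact manifold with smooth boundary contained in $W_{k+1}$, and $(J_k,g_k)\to(\bar J,\bar g)$ in $\mathcal C^\infty_{loc}$.

Let $\mathbf u_k$ be proper stable marked nodal curves in $(W_k,J_k)$, and let $U\subset\oW$ be open. We say that the $\mathbf u_k$ \emph{converge exhaustively over $U$} if there are open sets $U_k\subset W_k$ that properly exhaust $U$, such that the restrictions of the $\mathbf u_k$ to $u_k^{-1}(U_k)$ converge in the sense of \cite[Definition 2.21]{FH} to a proper stable marked nodal curve $\bar{\mathbf u}$ in $U$.
\end{definition}

Concretely, the domain of $\bar{\mathbf u}$ is exhausted by compact surfaces $\overline S{}^\ell$, and for large $k$ there are nested compact surfaces $S_k^\ell\supset u_k^{-1}(U_\ell)$. For each $\ell$, the curves $\mathbf u_k|_{S_k^\ell}$ converge in the Gromov sense to $\bar{\mathbf u}|_{\overline S{}^\ell}$. This forces the genus of $u_k^{-1}(U_\ell)$ to be bounded.

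\begin{quoted}[{Fish--Hofer \cite[Theorem 1]{FH}}]\label{thm:FH}
Let $(W_k,J_k,g_k)$ properly exhaust $(\oW,\bar J,\bar g)$, and let $\mathbf u_k$ be proper stable marked nodal curves in $(W_k,J_k)$. Suppose that for each $\ell$ the area, the genus, and the number of marked and nodal points of $u_k^{-1}(W_\ell)$ are at most a constant $C_\ell$ for all $k\ge\ell$. Then a subsequence converges exhaustively over $\oW$.
\end{quoted}

\subsection{Simple and redundant components}\label{sec:simple}

Let $u$ be a proper curve without constant components. A point $x\in S$ is \emph{singular} if $du(x)=0$ or $u^{-1}(u(x))\ne\{x\}$, and then $u(x)$ is a \emph{singular value}. We use the following normal form.

\begin{quoted}[{Micallef--White \cite{MW}; see \cite[Appendix E]{MS}}]\label{thm:MW}
For each $p\in W$ the set $u^{-1}(p)$ is finite. There are a $\mathcal C^1$ chart of $W$ centered at $p$, and $\mathcal C^1$ charts of $S$ centered at the points of $u^{-1}(p)$, in which $u$ is given by complex polynomial maps.
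\end{quoted}

It follows that in a small punctured neighborhood of any $x\in S$, either every point is singular or none is. So on each component of $S$, the singular points either form a closed discrete set or fill the component.

\begin{definition}[simple and redundant components]
A component is \emph{simple} if it contains a non-singular point. The curve is \emph{simple} if all its components are.

Now let $u$ be an arbitrary proper curve. A component is \emph{redundant} if $u$ is constant on it, or if it is compact and is not a simple component of the non-constant part of $u$. We write $S^\red$ for the union of the redundant components, and $u'$ for the restriction of $u$ to $S'=S\setminus S^\red$.
\end{definition}

\subsection{Multiplicity and the sheet potential}\label{sec:mult}

\begin{definition}[multiple set]
For a sequence $\mathbf u_k$ as above and $p\in\oW$, put
\[
 \Theta(p)=\liminf_{r\to0}\ \limsup_{k\to\infty}\ \frac{\Area\big(u_k^{-1}(\cB^{\bar g}_r(p))\big)}{\pi r^2}.
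\]
The \emph{multiple set} $P$ is the closure of $\{\Theta>1\}$. We denote by $P_\infty$ the union of the non-compact connected components of $P$.
\end{definition}

Suppose, for instance, that the area measures converge to that of a locally finite cycle $\sum m_iC_i$. Then $P$ consists of the curves $C_i$ with $m_i\ge2$ together with a discrete set of singular values. Isolated singularities do not contribute to $P_\infty$, and neither do compact connected configurations of multiple curves that meet no other multiple curve.

\begin{definition}[sheet potential]
Let $u$ be a proper curve without constant components, and fix a small radius $r_0$. The \emph{sheet potential} of $u$ is
\[
 \cN_u(x)=\int_0^{r_0}\Big(\frac{\Area\big(u^{-1}(\cB_r(u(x)))\big)}{\pi r^2}-1\Big)\frac{dr}{r}\ \in(-\infty,+\infty].
\]
For a relatively compact open set $\cU\subset W$, put
\[
 \Osc(u,\cU)=\inf_b\int_{u^{-1}(\cU)}|\cN_u-b|\,dA\ \in[0,+\infty],
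\]
where $b$ ranges over the locally constant real functions on $u^{-1}(\cU)$.
\end{definition}

We will see that $\cN_u$ is finite exactly at the non-singular points. When the area is bounded, changing $r_0$ changes $\cN_u$ by a bounded amount. So boundedness of $\Osc$ along a sequence does not depend on $r_0$.

\begin{remark}\label{rem:sheets}
Suppose that near $u(x)$ the curve consists of boundedly many graphs of bounded $\mathcal C^2$ norm. A graph at distance $d<r_0$ from $u(x)$ has area $\pi(r^2-d^2)(1+O(r))$ in $\cB_r(u(x))$ for $r>d$. Hence $\cN_u(x)=-\log\prod_id_i+O(1)$, where the $d_i$ are the distances to the other nearby sheets. A bound on $\Osc$ therefore allows the sheets to collapse arbitrarily fast, provided that $\prod_i d_i$ varies only by a bounded factor along each component.
\end{remark}

We can now state the main result.

\begin{theorem}[exhaustive compactness from area bounds]\label{thm:main}
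Let $(W_k,J_k,g_k)$ properly exhaust $(\oW,\bar J,\bar g)$, and let $\mathbf u_k=(u_k,S_k,j_k,W_k,J_k,\mu_k,D_k)$ be proper stable marked nodal curves. Assume that for every relatively compact open set $\cO\subset\oW$ the following sequences are bounded:
\begin{enumerate}[\rm(E1)]
\item the area and the number of marked points of $u_k^{-1}(\cO)$;
\item the genus and the number of nodal points of $S_k^\red\cap u_k^{-1}(\cO)$.
\end{enumerate}
Then $P_\infty$ is closed, the genus and the number of nodal points are bounded over every relatively compact open subset of $\oW\setminus P_\infty$, and a subsequence converges exhaustively over $\oW\setminus P_\infty$.

Assume in addition that each point of $P_\infty$ lies in a relatively compact open set $\cO$ for which one of the following holds:
\begin{enumerate}[\rm(a)]
\item the genus and the number of nodal points of $u_k^{-1}(\cO)$ are bounded;
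\item $\Osc(u_k',\cU)$ is bounded for some relatively compact open set $\cU\supset\partial\cO$.
\end{enumerate}
Then a subsequence converges exhaustively over $\oW$.
\end{theorem}

The hypotheses of Theorem \ref{thm:FH} amount to (E1) together with (a) at every point of $\oW$, and they imply (E2). For simple curves (E2) is vacuous, so we obtain the following.

\begin{corollary}[area bounds suffice]
Suppose that the curves $\mathbf u_k$ are simple and satisfy {\rm(E1)}, and that every connected component of $P$ is compact. Then a subsequence converges exhaustively over $\oW$. The condition on $P$ holds whenever the area measures converge to the area measure of a simple proper curve.
\end{corollary}

For the last sentence, note that $P$ is then the discrete set of singular values of the limit.

\section{Proof of a local genus estimate}\label{sec:jensen}

For an open set $\cO\subset W$, let $\Dbl(u,\cO)$ be the number of pairs $(x,y)$ with $x\ne y$ and $u(x)=u(y)\in\cO$. This section is devoted to the following result.

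\begin{theorem}[Jensen inequality]\label{thm:jensen}
Let $\cK,\cK^+\subset W$ be compact, with $\cK\subset\Int\cK^+$. Let $\chi:W\to[0,1]$ be smooth, supported in $\cK$, and equal to one on an open set $\cO$. For every sufficiently small $r_0$ there is a constant $C$ with the following property.

Let $u:S\to W$ be a proper curve without constant components, such that every component meeting $u^{-1}(\supp\chi)$ is simple. Put $A=\Area(u^{-1}(\cK^+))$. Then $\cN_u$ is integrable over $u^{-1}(\supp\chi)$, and
\begin{equation}\label{eq:jensen}
 \frac1C\Big(\Genus\big(u^{-1}(\cO)\big)+\Dbl(u,\cO)\Big)\le CA^3-\int_S\cN_u\,dd^c(\chi^2\circ u).
\end{equation}
The same $r_0$ and $C$ serve for all terms of a $\mathcal C^\infty$-convergent sequence of almost Hermitian structures.
\end{theorem}

When $W$ is closed and $\chi=1$, the integral vanishes and the proof gives $A^2$ in place of $A^3$. That case is due to Zhang \cite{Z1,Z2}.

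In this section $C$, $c$ and the constants in $O(\cdot)$ are positive and independent of $u$. They depend on $(J,g)$ only through bounds on finitely many derivatives over $\cK^+$ and a lower bound for $g$, which gives the last assertion of the theorem. We take $4r_0$ smaller than the injectivity radius on $\cK^+$ and than the distance from $\cK$ to $W\setminus\cK^+$. We shrink $r_0$ finitely many more times below. Norms on $S$ and $S\times S$ are those pulled back from $g$ and $g\oplus g$.

\subsection{The secant form}

On $\C^n\setminus\{0\}$, with $\langle a,b\rangle=\sum a_l\bar b_l$, define a real one-form $\lambda$ and a $\C^n$-valued one-form $\xi$ by
\begin{equation}\label{eq:forms}
 \frac{\langle dw,w\rangle}{|w|^2}=d\log|w|+i\lambda,\qquad dw=(d\log|w|+i\lambda)\,w+|w|\,\xi .
\end{equation}
Thus $|w|\xi$ is the part of $dw$ orthogonal to $\C w$. Differentiating gives $d\lambda=i\sum_l\xi_l\wedge\bar\xi_l$. This is the pullback of the Fubini--Study form $\omega_{FS}$, normalized so that a line has area $2\pi$. We use the same letters for the pullbacks of these forms by a map to $\C^n\setminus\{0\}$.

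\begin{lemma}[positivity; compare \cite{Z1}]\label{lem:pos}
Let $X$ be a complex manifold, and let $\varpi$ be a closed non-negative $(1,1)$-form on it. Write $|e|^2=\varpi(e,je)$. Let $V:X\to\C^n\setminus\{0\}$ be smooth with $|\bar\partial V(e)|\le C_0|V||e|$. Put
\[
 \Lambda=4C_0^2+1,\qquad \Omega=d\lambda+2\Lambda\varpi .
\]
Then:
\begin{enumerate}[\rm(i)]
\item $\Omega(e,je)\ge(d\lambda+\Lambda\varpi)(e,je)\ge|\xi(e)|^2+|e|^2$;
\item if $\dim_\C X=2$, then $d\lambda\wedge\Omega\ge-\Lambda^2\varpi^2$;
\item $|\lambda-d^c\log|V||\le2C_0$, and the $(2,0)$ and $(0,2)$ parts of $\Omega$ are $O(C_0|\xi|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\xi=\xi'+\xi''$ into types $(1,0)$ and $(0,1)$. Then $|\xi''(e)|\le C_0|e|$, and
\[
 d\lambda(e,je)=2|\xi'(e)|^2-2|\xi''(e)|^2\ge|\xi(e)|^2-4|\xi''(e)|^2 .
\]
This gives (i).

On a complex surface, a real two-form $\sigma$ with $\sigma(e,je)\ge0$ satisfies $\sigma^2=(\sigma^{1,1})^2+2\sigma^{2,0}\wedge\overline{\sigma^{2,0}}\ge0$. Taking $\sigma=d\lambda+\Lambda\varpi$ gives (ii).

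Finally, $\lambda-d^c\log|V|=2\operatorname{Im}\langle\bar\partial V,V\rangle/|V|^2$ and $\Omega^{2,0}=i\sum_l\xi'_l\wedge\overline{\xi''_l}$. This gives (iii).
\end{proof}

Fix an embedding of $W$ in some $\mathbb R^N$. The map $E_0e=e-iJe$ embeds $(TW,J)$ complex linearly in the trivial bundle $\C^N$. So $E=E_0(E_0^*E_0)^{-1/2}$ is a complex linear isometric embedding. For nearby points define the \emph{secant}
\[
 v(p,q)=E_p\big(\exp_p^{-1}q\big)\in\C^N .
\]
Then $|v(p,q)|=\dist(p,q)$, and $dv_{(p,p)}(e,e')=E_p(e'-e)$ is complex linear for $J\oplus J$. The antilinear part of $dv$ is smooth and vanishes along the diagonal. We may therefore fix $C_0$ such that
\begin{equation}\label{eq:dbar}
 |\bar\partial v|\le\tfrac12C_0|v|
\end{equation}
for pairs of points of $\cK^+$ at distance less than $2r_0$. This also fixes $\Lambda$.

\subsection{Area ratios}

Fix $p$ within distance $r_0$ of $\cK$. Let $w$ be either of the maps $v(p,u(\cdot))$ and $v(u(\cdot),p)$, defined on $u^{-1}(\cB_{2r_0}(p))$. In both cases $\rho=|w|$ is the distance from $u(\cdot)$ to $p$. Lemma \ref{lem:pos} applies to $w$ with $\varpi=dA$. With $\omega_0$ the standard form on $\C^N$, put
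\[
 a(r)=\int_{\rho<r}dA,\qquad m(r)=\frac1{\pi r^2}\int_{\rho<r}w^*\omega_0+\frac\Lambda\pi\,a(r),\qquad L(r)=\int_{\rho=r}|\xi|\,ds ,
\]
where $L$ is defined at regular values of $\rho$. Since $w^*\omega_0=(1+O(\rho))\,dA$, we have
\begin{equation}\label{eq:ratio}
 m(r)=(1+O(r))\,\frac{a(r)}{\pi r^2}.
\end{equation}
The form $\rho^2\lambda$ is a smooth primitive of $2w^*\omega_0$. So at regular values
\begin{equation}\label{eq:flux}
 2\pi m(r)=\int_{\rho=r}\lambda+2\Lambda a(r).
\end{equation}
By Stokes' theorem, $2\pi\,dm$ is the push-forward of $\Omega$ under $\rho$ on $(0,r_0]$. In particular $m$ is non-decreasing. At each preimage of $p$ the leading Taylor term of $u$ is a holomorphic monomial, so $m(0+)$ is the number of preimages of $p$, counted with their local degrees.

This is the usual monotonicity formula. It applies equally to any component of the preimage of a ball. For $r\le r_0$ we get
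\begin{equation}\label{eq:mono}
\begin{gathered}
 m(r)\le CA,\qquad a(r)\le CAr^2,\qquad\text{and}\\
 \text{each component of $u^{-1}(\cB_r(p))$ meeting $u^{-1}(p)$ has area at least $r^2$.}
\end{gathered}
\end{equation}
We may assume that the curve meets $\cK$, since otherwise there is nothing to prove. Then $A\ge r_0^2$, and lower powers of $A$ can be absorbed into higher ones. For $p=u(x)$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:Nm}
 \cN_u(x)=\int_0^{r_0}(m(r)-1)\frac{dr}r+O(A).
\end{equation}
Here $m\ge1$, and the integral converges exactly when $x$ is non-singular.

The next lemma says that $m$ can vary slowly only when it is close to an integer.

\begin{lemma}[differential inequality]\label{lem:ode}
For almost every $r\in(0,r_0)$,
\[
 L(r)^2+\dist(m(r),\Z)\le C\,(1+m(r))\,r\,m'(r).
\]
\end{lemma}

\begin{proof}
Since $u$ is $J$-holomorphic, $dd^c\rho^2=(4+O(\rho))\,dA$. Hence
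\[
 \int_{\rho=r}|\nabla\rho|\,ds=\frac1{2r}\int_{\rho<r}dd^c\rho^2
\]
lies between $a(r)/r$ and $3a(r)/r$. By Lemma \ref{lem:pos}(i) and the coarea formula,
\[
 2\pi m'(r)\ge\int_{\rho=r}\frac{1+|\xi|^2}{|\nabla\rho|}\,ds
\]
for almost every $r$. The Cauchy--Schwarz inequality now gives $L^2\le Cm'a/r\le Cm\,rm'$. Since $|\nabla\rho|\le1$, we also get $a\le Crm'$.

Let $\Gamma$ be a loop in $\C^N\setminus\{0\}$. Its projection to $\C P^{N-1}$ has length $l=\int_\Gamma|\xi|$. If $l$ is small, the projection bounds a disk of area $O(l^2)$. The integral of $\omega_{FS}$ over this disk agrees with $\int_\Gamma\lambda$ modulo $2\pi$. So
\[
 \dist\Big(\int_\Gamma\lambda,\,2\pi\Z\Big)\le Cl^2,
\]
and this bound is trivial when $l$ is not small. Sum it over the components of $\{\rho=r\}$ and use \eqref{eq:flux}. The result is $\dist(m,\Z)\le C(L^2+a)$, which proves the lemma.
\end{proof}

We draw two consequences. The first holds however close together the sheets of the curve may be.

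\begin{lemma}[total turning of the secant]\label{lem:turn}
We have
\[
 \int_{0<\rho<r_0}\Big(1+|\xi|^2+\frac{|\xi|}\rho\Big)dA\le CA^2 .
\]
\end{lemma}

\begin{proof}
The first two terms contribute at most $2\pi m(r_0)\le CA$.

For a unit vector $e$ we have $|dw(e)|\ge\frac12$. By \eqref{eq:forms} and Lemma \ref{lem:pos}(iii), we also have $|dw(e)|\le2|\nabla\rho|+2C_0\rho+\rho|\xi|$. For small $r_0$ it follows that $1\le C(|\nabla\rho|+\rho|\xi|)$. Therefore
\[
 \int_{0<\rho<r_0}\frac{|\xi|}\rho\,dA\le C\int_0^{r_0}L(r)\frac{dr}r+CA .
\]
Put $H=(1+m)rm'$. By Lemma \ref{lem:ode}, $L=0$ almost everywhere on $\{H=0\}$. On $\{H>0\}$ we have $m\notin\Z$ almost everywhere, and
\[
 \frac Lr\le C\frac{\sqrt H}r=C\frac{(1+m)m'}{\sqrt H}\le C\frac{(1+m)m'}{\sqrt{\dist(m,\Z)}} .
\]
Since $m$ is non-decreasing, the integral of the right side is at most
\[
 C\int_0^{m(r_0)}\frac{(1+t)\,dt}{\sqrt{\dist(t,\Z)}}\le CA^2 .\qedhere
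\]
\end{proof}

\begin{lemma}[the potential on a single sheet]\label{lem:single}
Let $p=u(x)$, and suppose that $a(s)\le\frac43\pi s^2$ for some $s\le r_0$. Then
\[
 |\cN_u(x)|\le CA\big(1+\log(r_0/s)\big).
\]
\end{lemma}

\begin{proof}
For small $r_0$, \eqref{eq:ratio} and monotonicity give $1\le m\le\frac32$ on $(0,s]$. On that interval $m-1=\dist(m,\Z)\le Crm'$, so $\int_0^s(m-1)\,dr/r\le C$. On $[s,r_0]$ use $m\le CA$. Now apply \eqref{eq:Nm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jensen}}

Put
\[
 h=\chi\circ u,\qquad \psi=h^2,\qquad Q=\supp d\chi .
\]
By hypothesis there are only finitely many singular points $x_1,\dots,x_n$ over $\supp\chi$. In Steps 1--4 we assume that \emph{no singular value lies in $Q$}. In these steps the constants depend on $\chi$ only through upper bounds for
\begin{equation}\label{eq:chi}
 \sup|d\chi|\qquad\text{and}\qquad A^{-1}\int_S|\nabla^2\chi|\circ u\;dA .
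\end{equation}
Note that $dd^c\psi=-u^*d\big(d(\chi^2)\circ J\big)$, so $\int_S|dd^c\psi|\le CA$.

We work on the open set $X\subset S\times S$ where $u(x)\in\Int\cK^+$ is within $r_0$ of $\cK$ and $\rho(x,y):=\dist(u(x),u(y))<2r_0$. On $X$ let $\varpi=dA_x+dA_y$ and $V(x,y)=v(u(x),u(y))$. Choose a smooth function $\eta:[0,\infty)\to[0,1]$ that equals one near zero and is supported in $[0,r_0)$. Then
\[
 \Psi(x,y)=\psi(x)\,\eta(\rho(x,y))
\]
is smooth with compact support in $X$.

\medskip\noindent\emph{Step 1: making the zeros of the secant non-degenerate.}
Let $z_i$ be a holomorphic coordinate centered at $x_i$. Choose a smooth map $f:S\to\C^n$ that equals $z_i$ times the $i$-th basis vector near $x_i$. We take it to be supported in small disjoint disks about the $x_i$, which contain no other singular points and whose images miss $Q$.

The support of $\bar\partial f$ is a compact set of non-singular points. Near the image of each such point, the whole curve is a single embedded disk. Hence $\bar\partial f=u^*B$ for a smooth $\C^n$-valued one-form $B$ on $W$, whose support is compact and misses both $Q$ and the points $u(x_i)$. Define
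\[
 F(x,y)=f(y)-f(x)-B_{u(x)}\big(\exp_{u(x)}^{-1}u(y)\big),\qquad V_\delta=(V,\delta F).
\]
The differential of $(p,q)\mapsto B_p(\exp_p^{-1}q)$ agrees with $(e,e')\mapsto B_q(e')-B_p(e)$ along the diagonal. So near $\supp\Psi$,
\[
 \big|dF(e,e')-\partial f(e')+\partial f(e)\big|\le C_u\,\rho\,|(e,e')| ,
\]
where $C_u$ depends on $u$ and on our choices. By \eqref{eq:dbar}, for all sufficiently small $\delta>0$ we have $|\bar\partial V_\delta|\le C_0|V_\delta|$ there. Thus Lemma \ref{lem:pos} applies to $V_\delta$, with the same $\Lambda$ as before. Denote the resulting forms by $\lambda_\delta$ and $\Omega_\delta$.

Near $\supp\Psi$, the zero set $Z$ of $V_\delta$ consists of the diagonal and the finitely many pairs $(x_i,x_l)$ with $i\ne l$ and $u(x_i)=u(x_l)$. Put
\[
 T=(E\,du,\ \delta\,\partial f).
\]
This is a $\C^{N+n}$-valued $(1,0)$-form which has no zeros over $\supp\chi$. At every point of $Z$ we have $dV_\delta(e,e')=Te'-Te$. At a pair $(x_i,x_l)$ this complex linear map is injective, because its last $n$ components are $\delta\,dz_l(e')$ and $-\delta\,dz_i(e)$ in different positions.

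Let $\gamma=[T]$ be the associated map to $\C P^{N+n-1}$, and put
\[
 \kappa=\gamma^*\omega_{FS}+4\Lambda\,dA .
\]

\medskip\noindent\emph{Step 2: residues.}
Near the diagonal, write a point of $X$ as $(z,z+\tau e^{i\vartheta})$ in a holomorphic coordinate. Taylor's theorem gives
\begin{equation}\label{eq:polar}
 V_\delta=\tau e^{i\vartheta}G(z,\tau,\vartheta),
\end{equation}
where $G$ is smooth up to $\tau=0$, and $G(z,0,\vartheta)=T_z(1)$ is non-zero and independent of $\vartheta$. So $\lambda_\delta=d\vartheta+G^*\lambda$, and $\Omega_\delta$ extends smoothly to $\tau=0$, where it restricts to the pullback of $\kappa$. Apply Lemma \ref{lem:pos}(i) along the complex curves on which $\tau e^{i\vartheta}$ is constant, and let $\tau\to0$. This gives
\begin{equation}\label{eq:kappa}
 \kappa\ge|d\gamma|^2\,dA\ge0 .
\end{equation}
It also follows from \eqref{eq:polar} that the integral of $\Psi\lambda_\delta\wedge\Omega_\delta$ over the boundary of a shrinking tube about the diagonal tends to $2\pi\int_S\psi\kappa$.

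At a pair $(x_i,x_l)$, the rescalings of $V_\delta$ converge smoothly to an injective complex linear map. For such a map $\int_{S^3}\lambda\wedge d\lambda=4\pi^2$. So the integral of $\Psi\lambda_\delta\wedge\Omega_\delta$ over a shrinking sphere about the pair tends to $4\pi^2\psi(x_i)$.

Now apply Stokes' theorem to $\Psi\lambda_\delta\wedge\Omega_\delta$ on the complement of these tubes and balls. Put $I_\delta=-\int d\Psi\wedge\lambda_\delta\wedge\Omega_\delta$. Using Lemma \ref{lem:pos}(ii), we obtain
\begin{equation}\label{eq:residue}
 2\pi\int_S\psi\kappa+4\pi^2\Dbl(u,\cO)\le I_\delta-\int\Psi\,d\lambda_\delta\wedge\Omega_\delta\le I_\delta+CA^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the cutoff term.}
The support of $d\Psi$ meets $\{V=0\}$ only in diagonal points over $Q$, and $F$ vanishes near those points. Therefore, as $\delta\to0$,
\[
 I_\delta\to I:=-\int d\Psi\wedge\lambda\wedge\Omega ,
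\]
where $\lambda$, $\Omega$, and from now on $\xi$, belong to the unperturbed map $V$. We claim that
\begin{equation}\label{eq:I}
 I=-2\pi\int_S\cN_u\,dd^c\psi+O(A^3).
\end{equation}

Write $\phi=\log\rho$, and regard $\psi$ and $\eta$ as functions on $X$. On the support of $d\eta$ we have $\rho\ge c$. So all terms containing $d\eta$ are $O(A^2)$, and it remains to treat $\eta\,d\psi\wedge\lambda\wedge\Omega$. We write
\[
 d\psi\wedge\lambda\wedge\Omega=d\phi\wedge d^c\psi\wedge\Omega+R,
\]
\[
 R=d\psi\wedge(\lambda-d^c\phi)\wedge\Omega+(d\psi\wedge d^c\phi-d\phi\wedge d^c\psi)\wedge\Omega .
\]
The two-form $d\psi\wedge d^c\phi-d\phi\wedge d^c\psi$ has no $(1,1)$ part, so it pairs only with the $(2,0)$ and $(0,2)$ parts of $\Omega$. Moreover $|d\phi|\le C/\rho$ and $|\Omega|\le C(1+|\xi|^2)$. Hence Lemma \ref{lem:pos}(iii) gives
\[
 |R|\le C\Big(1+|\xi|^2+\frac{|\xi|}\rho\Big)\,dA_x\,dA_y .
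\]
We have $|\xi|\le|\xi_x|+|\xi_y|$, where $\xi_x$ and $\xi_y$ are the restrictions of $\xi$ to the two factors. For fixed $x$, the form $\xi_y$ is the form $\xi$ of the map $v(u(x),u(\cdot))$. For fixed $y$, the form $\xi_x$ is the form $\xi$ of $v(u(\cdot),u(y))$. Lemma \ref{lem:turn} and Fubini's theorem therefore give $\int\eta|R|\le CA^3$.

Next apply Stokes' theorem to $\phi\,\eta\,d^c\psi\wedge\Omega$. By \eqref{eq:polar}, the form $\Omega$ is bounded near the diagonal over $Q$. So the boundary of the tube of radius $\tau$ contributes $O(\tau|\log\tau|)$, with a constant depending on $u$, and this tends to zero. We arrive at
\[
 I=\int\phi\,\eta\,dd^c\psi\wedge\Omega+O(A^3)=\int_S\Big(\int_{\{x\}\times S}\eta\,\phi\,\Omega\Big)dd^c\psi+O(A^3).
\]
Fix $x$ over $Q$, and let $m$ be the function associated with $v(u(x),u(\cdot))$. Since $x$ is non-singular, $m(r)-1=O(r)$ as $r\to0$. Integration by parts and \eqref{eq:Nm} show that the inner integral equals
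\[
 2\pi\int_0^{r_0}\eta(r)\log r\,dm(r)=-2\pi\int_0^{r_0}(m-1)(\eta\log r)'\,dr=-2\pi\,\cN_u(x)+O(A).
\]
Since $\int|dd^c\psi|\le CA$, this proves \eqref{eq:I}.

\medskip\noindent\emph{Step 4: from curvature to genus.}
We claim that for each small $\delta>0$,
\begin{equation}\label{eq:GB}
 \Genus\big(u^{-1}(\cO)\big)\le C\Big(A+\int_S\psi\kappa\Big).
\end{equation}
Let $t\in(0,\frac12)$ be a regular value of $h$. Let $\Sigma_t$ be the union of the components of $\{h\ge t\}$ that meet $\{h=1\}$. This is a compact surface containing $u^{-1}(\cO)$. On a ball of radius $c$ about any point where $\chi=1$, we have $\chi>\frac12$. So by \eqref{eq:mono}, $\Sigma_t$ has at most $CA$ components.

Let $Y$ be a vector field on $\Sigma_t$ that has non-degenerate zeros and equals $\nabla h$ near the boundary. Away from its zeros, $(TY)^*\lambda$ is a primitive of $\gamma^*\omega_{FS}$. The theorems of Stokes and Poincar\'e--Hopf give
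\[
 -2\pi\Eul(\Sigma_t)=\int_{\Sigma_t}\gamma^*\omega_{FS}-\int_{\partial\Sigma_t}(TY)^*\lambda .
\]
Near $\partial\Sigma_t$ we have $f=0$. So there $TY$ is the orthogonal projection of $E\nabla\chi$ onto the complex line $\gamma$. It follows that $|TY|=|\nabla h|$ and $|d(TY)|\le C(|\nabla^2\chi|+1+|d\gamma|)$. Using $\gamma^*\omega_{FS}\le\kappa$ and $\kappa\ge0$, we get
\[
 -2\pi\Eul(\Sigma_t)\le\int_{h\ge t}\kappa+C\int_{h=t}\frac{|\nabla^2\chi|+1+|d\gamma|}{|\nabla h|}\,ds .
\]
Multiply the right side by $2t$ and integrate over $(0,\frac12)$. By the coarea formula, the inequality $2h|d\gamma|\le1+\psi|d\gamma|^2$, and \eqref{eq:kappa}, the result is at most $C(A+\int\psi\kappa)$. So $-\Eul(\Sigma_t)$ obeys a bound of the same form for some $t$. Since $2\Genus(\Sigma_t)\le-\Eul(\Sigma_t)+2\#\pi_0(\Sigma_t)$, this proves \eqref{eq:GB}.

Combining \eqref{eq:residue}, \eqref{eq:I} and \eqref{eq:GB}, and letting $\delta\to0$, we obtain \eqref{eq:jensen} whenever no singular value lies in $Q$.

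\medskip\noindent\emph{Step 5: singular values in $Q$.}
Let $p\in\supp\chi$ be a singular value. Take the chart of Theorem \ref{thm:MW}, composed with a real linear map so that its differential at $p$ is an isometry. In this chart the image of $u$ near $p$ is a semialgebraic surface, smooth away from the origin.

By the \L ojasiewicz inequality there is an exponent $M$ with the following property. For each point $q\ne0$ of the surface near the origin, the part of the surface within distance $|q|^M$ of $q$ lies in a graph of Lipschitz constant $\frac1{10}$ over a plane. The map $u$ is injective over a punctured neighborhood of $p$. So Lemma \ref{lem:single} applies with $s=\frac12|q|^M$, and gives
\[
 |\cN_u(x)|\le C_u\big|\log\dist(u(x),p)\big|
\]
for $u(x)$ near $p$. By \eqref{eq:mono},
\begin{equation}\label{eq:log}
 \int_{u^{-1}(\cB_{2\epsilon}(p))}|\cN_u|\,dA\le C_u\,\epsilon^2|\log\epsilon| .
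\end{equation}
Away from the singular points, $\cN_u$ is locally bounded by Lemma \ref{lem:single}. Thus $\cN_u$ is integrable over $u^{-1}(\supp\chi)$.

For each singular value $p\in Q$, choose a cutoff $\zeta_p$ that equals one on $\cB_\epsilon(p)$, is supported in $\cB_{2\epsilon}(p)$, and has $l$-th derivative $O(\epsilon^{-l})$ for $l=1,2$. Put
\[
 \chi_\epsilon=\chi-\sum_p\zeta_p\cdot(\chi-\chi(p)).
\]
For small $\epsilon$, this function takes values in $[0,1]$, equals one on $\cO$, and is supported in $\supp\chi$. No singular value lies in $\supp d\chi_\epsilon$. We have $|d\chi_\epsilon|\le C$. Also $|\nabla^2\chi_\epsilon|\le C/\epsilon$ on the finitely many balls, whose preimages have area $O(A\epsilon^2)$. So for small $\epsilon$ the quantities \eqref{eq:chi} for $\chi_\epsilon$ are bounded independently of $u$, and \eqref{eq:jensen} holds for $\chi_\epsilon$ with a uniform constant. By \eqref{eq:log},
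\[
 \int_S\cN_u\,dd^c(\chi_\epsilon^2\circ u)\to\int_S\cN_u\,dd^c(\chi^2\circ u)
\]
as $\epsilon\to0$. This completes the proof. \qed

\section{Proof of exhaustive compactness from area bounds}

Throughout this section $\mathbf u_k$ satisfies (E1) and (E2). Theorem \ref{thm:jensen} and the hypotheses of Theorem \ref{thm:main} will give genus bounds near individual points. Genus is not subadditive under unions, so we first show that such bounds can be patched together.

\begin{lemma}[genus bounds are local]\label{lem:local}
Let $K\subset\oW$ be compact. Suppose that each point of $K$ has an open neighborhood $\cV$ for which $\Genus(u_k^{-1}(\cV))$ is bounded. Then $K$ has such a neighborhood.
\end{lemma}

\begin{proof}
By (E2) we may discard the constant components. All open sets below are relatively compact. We repeatedly use the following consequence of \eqref{eq:mono} and (E1):
\begin{itemize}
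\item[($*$)] if $\cl\cV'\subset\cV$, then the number of components of $u_k^{-1}(\cV)$ that meet $u_k^{-1}(\cV')$ is bounded.
\end{itemize}
Call $\cV$ \emph{controlled} if the rank of $H_1(u_k^{-1}(\cV);\mathbb Q)\to H_1(S_k;\mathbb Q)$ is bounded. This map preserves intersection numbers, so its rank is at least twice the genus of $u_k^{-1}(\cV)$. It therefore suffices to prove the following two claims and to induct over a finite cover of $K$.

\smallskip\emph{Claim 1. If the genus over $\cV$ is bounded and $\cl\cV'\subset\cV$, then $\cV'$ is controlled.}

Choose compact codimension zero submanifolds $R_1,R_2$ with
\[
 \cl\cV'\subset\Int R_1,\qquad R_1\subset\Int R_2,\qquad R_2\subset\cV,
\]
whose boundaries are transverse to all the $u_k$. Let $\Sigma_2=u_k^{-1}(R_2)$. Let $\Sigma_0$ be the union of the components of $u_k^{-1}(R_1)$ that meet $u_k^{-1}(\cV')$. By ($*$), there are boundedly many of them.

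Consider the components of $\cl(\Sigma_2\setminus\Sigma_0)$ that meet $\Sigma_0$. Call such a component \emph{outer} if it also meets $\partial\Sigma_2$. An outer component passes over a point midway between $R_1$ and $\partial R_2$, and contains a component of the preimage of a ball of fixed radius about that point. By \eqref{eq:mono}, there are boundedly many outer components.

Let $\Sigma_1$ be the union of $\Sigma_0$ with those of the components under consideration that are not outer. Form a graph whose vertices are the components of $\Sigma_1$ and the outer components, and whose edges are the circles of $\partial\Sigma_1$. It has boundedly many vertices, and its first Betti number is at most $\Genus(\Sigma_2)$. So it has boundedly many edges. Hence
\[
 \dim H_1(\Sigma_1;\mathbb Q)\le2\Genus(\Sigma_2)+\#\pi_0(\partial\Sigma_1)
\]
is bounded. Since $u_k^{-1}(\cV')\subset\Sigma_1$, the claim follows.

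\smallskip\emph{Claim 2. If $\cV_1$ and $\cV_2$ are controlled and $\cl\cV_i'\subset\cV_i$, then $\cV_1'\cup\cV_2'$ is controlled.}

Write $Y_i=u_k^{-1}(\cV_i)$ and $Y_i'=u_k^{-1}(\cV_i')$. By ($*$), the composition
\[
 H_1(Y_1'\cup Y_2')\to H_0(Y_1'\cap Y_2')\to H_0(Y_1\cap Y_2)
\]
of the Mayer--Vietoris boundary map with the map induced by inclusion has bounded rank. By naturality and exactness, its kernel maps into the image of $H_1(Y_1)\oplus H_1(Y_2)$ in $H_1(S_k)$. That image has bounded dimension, and the claim follows.
\end{proof}

The next two lemmas show that (b) implies (a), and that (b) holds automatically away from $P_\infty$.

\begin{lemma}[oscillation controls genus and nodes]\label{lem:ba}
If a relatively compact open set $\cO$ satisfies condition {\rm(b)} of Theorem \ref{thm:main}, then it satisfies condition {\rm(a)}.
\end{lemma}

\begin{proof}
Choose $\chi$ equal to one near $\cl\cO$ and supported in $\cO\cup\cU$. Then $\supp d\chi\subset\cU$. Let $k$ be large, so that $\Osc(u_k',\cU)$ is finite.

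We check that every component of $S_k'$ lying partly over $\supp\chi$ is simple for $u_k'$. If the image of the component meets $\cU$, then $\cN_{u_k'}$ is finite somewhere on it, so it contains a non-singular point. Otherwise its image meets $\cO$ but not $\partial\cO$, and so lies in $\cO$. The component is then compact by properness. As it is not redundant, it is simple. Thus Theorem \ref{thm:jensen} applies to $u_k'$.

Put $\psi=\chi^2\circ u_k'$, and let $b$ be locally constant on the preimage of $\cU$. The form $b\,d^c\psi$ is smooth with compact support, so $\int b\,dd^c\psi=0$. Since $|dd^c\psi|\le C\,dA$, it follows that
\[
 \Big|\int_{S_k'}\cN_{u_k'}\,dd^c\psi\Big|\le C\Osc(u_k',\cU).
\]
By \eqref{eq:jensen} and (E1), the genus of $u_k'$ over $\cO$ and the number $\Dbl(u_k',\cO)$ are bounded.

The rest of the genus over $\cO$ lies on $S_k^\red$ and is bounded by (E2). A nodal pair over $\cO$ either has a point on $S_k^\red$ or is counted by $\Dbl(u_k',\cO)$. So the number of nodal points is bounded as well.
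\end{proof}

\begin{lemma}[points outside $P_\infty$]\label{lem:auto}
The set $P_\infty$ is closed. Each point $p\notin P_\infty$ lies in a relatively compact open set $\cO$ that satisfies condition {\rm(b)}.
\end{lemma}

\begin{proof}
In a locally compact Hausdorff space, every compact connected component is contained in a compact open subset; this is the \v Sura-Bura theorem. Apply it to $P$. Each $p\in P\setminus P_\infty$ lies in a compact, relatively open set $Y\subset P$. Such a set is a union of compact components of $P$. Hence $P\setminus P_\infty$ is open in $P$, and $P_\infty$ is closed.

For $p\in P\setminus P_\infty$, let $\cO$ be an open neighborhood of $Y$ whose closure is compact and misses the closed set $P\setminus Y$. For $p\notin P$, let $\cO$ be a small ball about $p$. In both cases $\partial\cO\cap P=\emptyset$. So $\partial\cO$ has an open neighborhood $\cU$ whose closure is compact and misses $P$.

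Let $q\in\cl\cU$. Since $\Theta(q)\le1$, there is a radius $r\le r_0$ such that
\[
 \Area\big(u_k^{-1}(\cB_r^{\bar g}(q))\big)<\tfrac54\pi r^2
\]
for all large $k$. Put $s=0.98\,r$. If $k$ is large and $u_k(x)\in\cB^{\bar g}_{r/100}(q)$, then $\cB_s^{g_k}(u_k(x))\subset\cB_r^{\bar g}(q)$. The preimage of the smaller ball therefore has area at most $\frac54\pi r^2<\frac43\pi s^2$. Lemma \ref{lem:single} now bounds $|\cN_{u_k'}(x)|$ independently of $k$ and of such $x\in S_k'$.

Finitely many of the balls $\cB^{\bar g}_{r/100}(q)$ cover $\cl\cU$. So $\cN_{u_k'}$ is uniformly bounded over $\cU$ for large $k$, and $\Osc(u_k',\cU)$ is bounded by (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first assertion let $U=\oW\setminus P_\infty$, and for the second let $U=\oW$. By Lemmas \ref{lem:ba} and \ref{lem:auto}, $U$ is open, and each of its points has a neighborhood over which the genus and the number of nodal points are bounded. By Lemma \ref{lem:local}, the genus is bounded over every relatively compact open subset of $U$. The same holds for the number of nodal points, by a finite cover.

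Choose open sets $U_i$ that properly exhaust $U$, and indices $k_1<k_2<\cdots$ with $\cl U_i\subset W_{k_i}$. The restriction of $\mathbf u_{k_i}$ to $u_{k_i}^{-1}(U_i)$ is a proper stable marked nodal curve in $U_i$. Indeed, the restriction splits neither a nodal pair nor a constant component.

Each restricted curve has finite area, finite genus, and finitely many special points, because $u_{k_i}^{-1}(\cl U_i)$ is compact. For fixed $\ell$, these quantities over $U_\ell$ are bounded as $i\to\infty$, by (E1) and the first paragraph. So Theorem \ref{thm:FH} applies in $U$, and provides a subsequence that converges exhaustively over $U$.
\end{proof}

\appendix
\section{Sharpness}

We first show that, for divisors in $\C^2$, no point can be removed from $P_\infty$ in the first assertion of Theorem \ref{thm:main}. Since $\C^2$ contains no compact curves, $P_\infty$ is the union of the multiple components of the limit divisor.

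\begin{proposition}[genus can concentrate anywhere on $P_\infty$]\label{prop:sharp}
Let $F\not\equiv0$ be an entire function on $\C^2$, and let $p$ lie on a component of its divisor of multiplicity $m\ge2$. Then there are smooth properly embedded holomorphic curves whose area measures converge to that of the divisor, and whose genus tends to infinity in every neighborhood of $p$. No subsequence converges exhaustively over an open set containing $p$.
\end{proposition}

\begin{proof}
Write $F=G^mH$, where $G$ is a reduced equation for the component and $H$ does not vanish identically on it. Choose a closed disk $\Delta_k$ in the smooth locus of $\{G=0\}$, within distance $1/k$ of $p$, on which $H\ne0$ and on which some linear function $z$ is a coordinate. Let $q_k(z)$ be a polynomial of degree $k$ with simple zeros, all in the interior of $\Delta_k$.

Near $\Delta_k$ the functions $(z,G)$ are coordinates. So for small $\epsilon_k>0$, the equation $G^m=\epsilon_kq_k(z)$ defines a smooth $m$-fold cover of $\Delta_k$ inside $\cB_{2/k}(p)$, totally branched over $k$ points. By the Riemann--Hurwitz formula its genus is at least $(m-1)(k-2)/2$.

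Take $\epsilon_k$ so small that $\epsilon_kHq_k\to0$ locally uniformly. The function $F-\epsilon_kHq_k$ is a submersion along the cover. So for a sufficiently small regular value $\delta_k$, the smooth curve
\[
 \{F-\epsilon_kHq_k=\delta_k\}
\]
contains a diffeomorphic copy of the cover inside $\cB_{2/k}(p)$. With $\delta_k\to0$, the defining functions converge to $F$ locally uniformly. The area measures then converge by the Poincar\'e--Lelong formula.
\end{proof}

\begin{example}[connected rather than irreducible components]
Genus can concentrate on a compact multiple curve that is attached to a non-compact one. Let $t_k>0$ tend to zero, and consider the curves
\[
 (w-t_k)^2=\epsilon_k(z^k-t_k^{2k}),
\]
with $\epsilon_k>0$ tending to zero sufficiently fast. They miss the origin, so they lift to the blow-up of $\C^2$ at $0$. There they converge to $2C_1+2C_2$, where $C_1$ is the exceptional sphere and $C_2$ is the strict transform of $\{w=0\}$. Their handles lie where $|z|\le2t_k^2$ and $w/t_k\to1$. So the handles converge to the point $[z:w]=[0:1]$ of $C_1\setminus C_2$.
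\end{example}

\begin{example}[the integral in the Jensen inequality]
Take $\chi=\chi_1(z)\chi_2(w)$, where $\chi_1=1$ on $\{|z|\le\frac12\}$, $\supp\chi_1\subset\{|z|<\frac34\}$, and $\chi_2=1$ on $\{|w|\le1\}$. The curve $w^2=z^k-4^{-k}$ has bounded area near $\supp\chi$, and has genus $\lfloor(k-1)/2\rfloor$ over $\{|z|<\frac12\}$. By Remark \ref{rem:sheets}, $\cN_u=-\frac k2\log|z|+O(1)$ over $\supp d\chi$. Hence
\[
 -\int\cN_u\,dd^c(\chi^2\circ u)=2\pi k+O(1).
\]
So the linear dependence on this integral in \eqref{eq:jensen} cannot be improved.

By contrast, consider the curves $w^2=\epsilon_kq(z)$, where $q\not\equiv0$ is a fixed entire function with simple zeros and $\epsilon_k\to0$. Here $P_\infty=\{w=0\}$. On any annulus free of zeros of $q$ we have $\cN_{u_k}=-\frac12\log|\epsilon_k|+O(1)$. So condition (b) holds at every point of $P_\infty$, although the potentials tend to infinity.
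\end{example}

\end{document}
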